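\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,geometry,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bs}[1]{\langle #1\rangle}
\DeclareMathOperator{\lead}{lead}

\begin{document}

\title[A short proof of an identity for the set of partitions]
{A short proof of a combinatorial identity for the set of partitions
in finite free probability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the identity of Arizmendi, Fujie and Ueda for
M\"obius-weighted sums over the partitions of $\{1,\dots,n\}$.
Deleting the largest element yields a linear recursion for these sums.
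One induction on $n$, with the binomial theorem as its only tool, then gives
both the vanishing statement and the extremal value.
As an application, we obtain the cumulant limits for three families of
polynomials in finite free probability from a single computation.
\end{abstract}

\section{Introduction}

\textit{Finite free probability}, which grew out of the work of Marcus, Spielman
and Srivastava \cite{MSS22}, studies convolutions of polynomials of degree $d$
that approximate Voiculescu's free convolutions as $d\to\infty$.
Its combinatorial side rests on the \textit{finite free cumulants} of Arizmendi
and Perales \cite{AP}. The $n$-th cumulant is an alternating sum over set
partitions multiplied by $d^{n-1}$, so a finite limit can exist only if the sum
has many cancellations.

Arizmendi, Fujie and Ueda \cite{AFU} found an identity which describes these
cancellations. They applied it to a finite analogue of a theorem of Sakuma and
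Yoshida, to the multiplicative central limit theorem, and to Kabluchko's theorems
\cite{K21,K22} on unitary Hermite and Laguerre polynomials.
The purpose of this note is to prove their identity directly.

\subsection{Notation}
Put $[n]:=\{1,\dots,n\}$ for $n\ge1$. Empty products are $1$ and empty sums are $0$.
\begin{itemize}
\item $\C[x]_0$ is the space of complex polynomials vanishing at $0$, and
$\lead(f)$ is the leading coefficient of a nonzero polynomial $f$.
\item $\calP(n)$ is the lattice of partitions of $[n]$, with largest element
$1_n$ and M\"obius function $\mu_n$. A partition $\pi$ has $|\pi|$ blocks.
\item For $f,f_1,\dots,f_k\in\C[x]_0$ and $\pi\in\calP(n)$, we set
\[
\bs{f}_\pi:=\sum_{V\in\pi}f(|V|),\qquad
\Lambda_n(f_1,\dots,f_k):=\sum_{\pi\in\calP(n)}\mu_n(\pi,1_n)\prod_{i=1}^k\bs{f_i}_\pi .
\]
\end{itemize}

\subsection{Main result}

The following is \cite[Theorem 1.1]{AFU}. We include the case $k=0$, which is
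convenient for the induction.

\begin{theorem}\label{main}
Let $k\ge0$, and let $f_1,\dots,f_k\in\C[x]_0$ have degrees $m_1,\dots,m_k\ge1$. Put
\[
w:=\sum_{i=1}^k(m_i-1),\qquad c:=\prod_{i=1}^k m_i\lead(f_i).
\]
Then
\begin{equation}\label{eq:main}
\Lambda_n(f_1,\dots,f_k)=
\begin{cases}
(n-1)!\,n^{k-1}c, & n=w+1,\\
0, & n>w+1.
\end{cases}
\end{equation}
\end{theorem}

The proof in \cite[Section 3]{AFU} has several stages. It introduces two families
of generating polynomials, passes from one $f$ to $f_1,\dots,f_k$ by polarization,
and expands each $f_i$ in the basis $\binom{x}{m}$. It then interprets the sum as
a number of connected tuples of subsets, and counts the extremal tuples through a
more general enumeration problem.

Theorem \ref{main} can also be assembled from older results, because
$\Lambda_n(f_1,\dots,f_k)$ is the coefficient of $t_1\cdots t_k\,z^n/n!$ in
$\log\sum_{j\ge0}\exp\bigl(\sum_i t_if_i(j)\bigr)z^j/j!$.
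Bouwkamp and de Bruijn \cite{BB} proved a vanishing theorem for such series, and
used differential equations to describe the leading terms implicitly.
Gessel and Kalikow \cite{GK}, whose account of \cite{BB} we follow, explained both
results by hypergraphs. In the binomial basis the coefficients count connected
hypergraphs, the vanishing comes from a lower bound on their size, and the leading
terms count hypertrees. This last count goes back to Husimi \cite{Hus}. It is
carried out in \cite{GK} by a functional equation and Lagrange inversion, and by
Bacher \cite{Bac} with a Pr\"ufer-type bijection.

Our proof needs no generating series, no change of basis, no M\"obius inversion
and no enumeration of trees. We delete the largest element of the ground set and
observe that this expresses $\Lambda_{n+1}$ as a sum of terms $\Lambda_n$, in each
of which $w$ has dropped by exactly one. Both cases of \eqref{eq:main} follow at once.

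The deletion itself is a standard device. It is the partition form of the classical
fact that each cumulant is the derivative of the preceding one under exponential
tilting. Arizmendi and Perales also used deletion, in
\cite[Proposition 5.1]{AP}, to find the degree and leading coefficient of a
different sum over partitions. Our contribution is to note that the sums
$\Lambda_n$ are closed under it, and that this alone proves the theorem.
We are not aware of an earlier proof of Theorem \ref{main} along these lines.

\subsection{Organization of the paper}
Section 2 records the effect of deletion on the M\"obius function.
Section 3 contains the recursion and the proof of Theorem \ref{main}.
Section 4, which is not needed for that proof, gives an application to finite
free cumulants.

\section{Preliminaries}

All that we use about the M\"obius function is its well-known value
\begin{equation}\label{eq:mobius}
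\mu_n(\pi,1_n)=(-1)^{|\pi|-1}(|\pi|-1)!,
\end{equation}
which the reader may take as a definition.
Given $\sigma\in\calP(n)$, let $\sigma_*\in\calP(n+1)$ be obtained by adding the
singleton $\{n+1\}$. For a block $V\in\sigma$, let $\sigma_V\in\calP(n+1)$ be
obtained by inserting $n+1$ into $V$.

\begin{lemma}\label{lem:deletion}
For $n\ge1$ and any function $\Phi:\calP(n+1)\to\C$,
\[
\sum_{\pi\in\calP(n+1)}\mu_{n+1}(\pi,1_{n+1})\,\Phi(\pi)
=\sum_{\sigma\in\calP(n)}\mu_n(\sigma,1_n)\sum_{V\in\sigma}
\bigl(\Phi(\sigma_V)-\Phi(\sigma_*)\bigr).
\]
\end{lemma}

\begin{proof}
Every partition of $[n+1]$ occurs exactly once among the $\sigma_V$ and $\sigma_*$.
By \eqref{eq:mobius}, the weight of $\sigma_V$ is $\mu_n(\sigma,1_n)$ and the weight
of $\sigma_*$ is $-|\sigma|\,\mu_n(\sigma,1_n)$.
\end{proof}

\section{Proof of the combinatorial formula}

\subsection{A recursion for $\Lambda_n$}

\begin{proposition}\label{prop:rec}
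For $n\ge1$ and $f_1,\dots,f_k\in\C[x]_0$, define polynomials in $\C[x]_0$ by
\[
g_i(x):=f_i(x+1)-f_i(x)-f_i(1),\qquad h_i(x):=f_i(x)+\frac{f_i(1)}{n}\,x,
\]
and put $g_I:=\prod_{i\in I}g_i$ for nonempty $I\subset[k]$. Then
\begin{equation}\label{eq:rec}
\Lambda_{n+1}(f_1,\dots,f_k)=\sum_{\emptyset\ne I\subset[k]}
\Lambda_n\bigl(g_I,(h_j)_{j\notin I}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The block sizes of $\sigma\in\calP(n)$ add up to $n$, so
$\bs{h_i}_\sigma=\bs{f_i}_\sigma+f_i(1)$. Hence
\[
\bs{f_i}_{\sigma_*}=\bs{h_i}_\sigma,\qquad
\bs{f_i}_{\sigma_V}=\bs{h_i}_\sigma+g_i(|V|).
\]
Take $\Phi(\pi)=\prod_i\bs{f_i}_\pi$ and multiply out $\Phi(\sigma_V)$.
The term containing no $g_i$ is $\Phi(\sigma_*)$, and therefore
\[
\sum_{V\in\sigma}\bigl(\Phi(\sigma_V)-\Phi(\sigma_*)\bigr)
=\sum_{V\in\sigma}\ \sum_{I\ne\emptyset}g_I(|V|)\prod_{j\notin I}\bs{h_j}_\sigma
=\sum_{I\ne\emptyset}\bs{g_I}_\sigma\prod_{j\notin I}\bs{h_j}_\sigma .
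\]
Now apply Lemma \ref{lem:deletion}.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$, for all $k\ge0$ and all families with $w\le n-1$ together.
If $n=1$, then $w=0$. Thus every $f_i$ is linear and $\Lambda_1=\prod_if_i(1)=c$.

Assume the theorem for $n$, and consider \eqref{eq:main} for $n+1$ and a family
with $w\le n$. If $f_i(x)=ax$, then $\bs{f_i}_\pi=a(n+1)$ for all
$\pi\in\calP(n+1)$. Removing such an $f_i$ leaves $w$ unchanged and divides both
sides by $a(n+1)$. So we may assume that all $m_i\ge2$.

Then $h_i$ has the same degree and leading coefficient as $f_i$, while $g_i$ has
degree $m_i-1$ and leading coefficient $m_i\lead(f_i)$. In particular,
$\deg g_I=\sum_{i\in I}(m_i-1)\ge1$. For the family $(g_I,(h_j)_{j\notin I})$ in
\eqref{eq:rec}, the parameters $k$, $w$, $c$ thus become
\[
k-|I|+1,\qquad w-1,\qquad c\sum_{i\in I}(m_i-1),
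\]
respectively, and the induction hypothesis applies to it.

If $w<n$, every term of \eqref{eq:rec} vanishes. (This includes $k=0$, when there
are no terms.) If $w=n$, then
\begin{align*}
\Lambda_{n+1}(f_1,\dots,f_k)
&=(n-1)!\,c\sum_{I\ne\emptyset}n^{k-|I|}\sum_{i\in I}(m_i-1)\\
&=(n-1)!\,c\sum_{i=1}^k(m_i-1)\sum_{I\ni i}n^{k-|I|}
=n!\,(n+1)^{k-1}c,
\end{align*}
since $\sum_{I\ni i}n^{k-|I|}=(n+1)^{k-1}$ by the binomial theorem and
$\sum_i(m_i-1)=n$.
\end{proof}

\begin{example}
Let $f_1=f_2=x^2$ and $n=2$ in \eqref{eq:rec}. Then $g_i=2x$ and $h_i=x^2+x/2$, so
\[
\Lambda_3(x^2,x^2)=2\Lambda_2(2x,\,x^2+x/2)+\Lambda_2(4x^2)=16+8=24.
\]
The definition gives $9^2-3\cdot5^2+2\cdot3^2=24$, and \eqref{eq:main} gives
$2!\cdot3\cdot4=24$.
\end{example}

\section{Application to limit theorems in finite free probability}

Write a monic polynomial of degree $d$ as
$p(x)=\sum_{j=0}^d(-1)^j\binom dj\widetilde a_j(p)\,x^{d-j}$.
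For $n\le d$, its finite free cumulants \cite{AP} are
\[
\kappa_n^{(d)}(p)=\frac{(-d)^{n-1}}{(n-1)!}\sum_{\pi\in\calP(n)}\mu_n(\pi,1_n)
\prod_{V\in\pi}\widetilde a_{|V|}(p).
\]
The following corollary puts the cumulant computations of
\cite[Sections 5 and 6]{AFU} into one statement. It is a form of the leading-term
theorem of \cite{BB}. For related results on coefficients and the $S$-transform,
see \cite{AFPU,JKM}. We write $[x^j]$ for the coefficient of $x^j$.

\begin{corollary}\label{cor:limit}
Let $F_d$ be holomorphic functions on $\{|x|<r\}$ with $F_d(0)=0$, converging
locally uniformly to $F$. Let $p_d$ be monic of degree $d$, and suppose that for
each $j$ we have $\widetilde a_j(p_d)=\exp(dF_d(j/d))$ for all large $d$.
Then, for every $n\ge1$,
\[
\lim_{d\to\infty}\kappa_n^{(d)}(p_d)=\frac{(-1)^{n-1}}{n}\,[x^{n-1}]\,e^{nF'(x)}.
\]
\end{corollary}

\begin{proof}
Write $F_d(x)=\sum_{l\ge0}b_lx^{l+1}$, where $b_l$ depends on $d$.
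For $|u|<r/n$, consider the holomorphic function
\[
G_d(u):=\sum_{\pi\in\calP(n)}\mu_n(\pi,1_n)
\exp\Bigl(\sum_{l\ge0}b_lu^l\bs{x^{l+1}}_\pi\Bigr).
\]
The exponent equals $u^{-1}\sum_{V\in\pi}F_d(u|V|)$. Hence
$\kappa_n^{(d)}(p_d)=(-d)^{n-1}G_d(1/d)/(n-1)!$ for large $d$.
Expanding the exponential gives
\[
[u^w]\,G_d=\sum_{k\ge0}\frac1{k!}
\sum_{\substack{l_1,\dots,l_k\ge0\\ l_1+\dots+l_k=w}}
b_{l_1}\cdots b_{l_k}\,\Lambda_n(x^{l_1+1},\dots,x^{l_k+1}).
\]
By Theorem \ref{main}, this is $0$ for $w<n-1$, and for $w=n-1$ it equals
\[
(n-1)!\sum_{k\ge0}\frac{n^{k-1}}{k!}\,[x^{n-1}]\,F_d'(x)^k
=\frac{(n-1)!}{n}\,[x^{n-1}]\,e^{nF_d'(x)}.
\]
The functions $G_d$ are bounded on the circle $|u|=r/(2n)$, uniformly in $d$.
By Cauchy's estimates, the terms with $w\ge n$ contribute $O(d^{-n})$ to
$G_d(1/d)$. The claim follows because $F_d'\to F'$ locally uniformly.
\end{proof}

\begin{example}
\begin{enumerate}[\rm (1)]
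\item If $\widetilde a_j(p_d)=\exp(tj(d-j)/(2d))$ with $t$ real, take
$F_d(x)=tx(1-x)/2$. The limit is $e^{nt/2}(nt)^{n-1}/n!$.
For $t\ge0$ the $p_d$ are the limit polynomials of the multiplicative central
limit theorem in \cite{AFU}, and for $t\le0$ they are the unitary Hermite
polynomials.
\item The unitary Laguerre polynomials have $\widetilde a_j(p_d)=(1-2j/d)^m$.
If $m/d\to t$, take $F_d(x)=(m/d)\log(1-2x)$, so that $F'(x)=-2t/(1-2x)$.
The limit is $e^{-2t}$ for $n=1$, and for $n\ge2$ it is
\[
(-1)^{n-1}2^ne^{-2nt}\sum_{k=1}^{n-1}\frac{(-t)^k}{k!}(2n)^{k-1}\binom{n-2}{k-1}.
\]
\end{enumerate}
In \cite[Appendix A]{AFU} these limits are identified with the free cumulants of
the multiplicative free semicircular, free unitary normal and free unitary Poisson
distributions.
\end{example}

\end{document}
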